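\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,bottom=4cm,top=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mr}{\mathcal{M}_r}
\newcommand{\Mle}{\mathcal{M}_{\le r}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\title[Locally optimal low-rank approximations]{Convergence of locally optimal low-rank approximations to elliptic and parabolic problems}
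\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65N12, 65F55; Secondary 35J25, 65M12, 90C26}

\begin{document}

\begin{abstract}
For elliptic problems in two spatial dimensions with variable, non-diagonal diffusion, every local minimizer of the energy over the functions of rank at most $r$ is shown to approximate the exact solution. The error is $O(r^{-1/2})$ for square integrable data and $O(e^{-c\sqrt r})$ for analytic data, and both rates are sharp. For parabolic problems with analytic data, variational time stepping with step size $h$ converges with rank $O(\log^2 h)$, even if each step is solved only locally. For related matrix equations, alternating least squares converges for almost all data and starting values, and its limit obeys an error bound that is independent of the condition number.
\end{abstract}

\maketitle

\section{Introduction}

Low-rank methods for partial differential equations trade a large linear problem for a small nonlinear one. The price is a loss of convexity. In many situations good approximations of low rank are known to exist; see~\cite{KU,GMSU} and the references there. Solvers that work at a fixed rank, however, search only locally, and approximability says nothing about the quality of what they find.

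Our model problem is the elliptic equation
\begin{equation}\label{eq:elliptic}
 -\nabla\cdot\alpha\nabla u^*=f \quad\text{in }\Omega=(0,1)^2,\qquad u^*=0\quad\text{on }\partial\Omega,
\end{equation}
with a symmetric, uniformly positive definite matrix $\alpha=\alpha(x,y)$. Its solution minimizes
\begin{equation}\label{eq:energy}
 E(v)=\tfrac12a(v,v)-\langle f,v\rangle,\qquad a(v,w)=\int_\Omega\alpha\nabla v\cdot\nabla w,
\end{equation}
over $H^1_0(\Omega)$. A low-rank method minimizes $E$ over the set $\Mle$ of functions $\sum_{k=1}^rp_k(x)q_k(y)$ instead, for example by alternating least squares (ALS) or by Riemannian optimization~\cite{VV}.

The same minimization problem underlies the dynamical low-rank approximation~\cite{KL} of the parabolic equation $u'-\nabla\cdot\alpha\nabla u=f$. Bachmayr, Eisenmann, Kieri and Uschmajew~\cite{BEKU} constructed this evolution in function space as the limit $h\to0$ of successive minimizers $u_n\in\Mle$ of
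\begin{equation}\label{eq:scheme}
 E_n(v)=\frac1{2h}\norm{v-u_{n-1}}_{L_2}^2+\frac12a(v,v;t_n)-\langle f_n,v\rangle ;
\end{equation}
see~\cite{BEU} for higher-order tensors. In their outlook they propose to approximate $u^*$ by running the evolution to large times, and they ask when it approaches the unconstrained evolution as $r\to\infty$. Both issues lead to a more basic question: can a rank-constrained elliptic energy have bad local minima when the rank is large?

We show that it cannot. If $\alpha$ is Lipschitz continuous, then \emph{every} local minimizer $u$ of $E$ on $\Mle$ satisfies
\[
 \norm{u-u^*}_{H^1_0}\le Cr^{-1/2}\norm{f}_{L_2}.
\]
If $\alpha$ and $f$ are analytic in one of the two variables, the bound improves to $Ce^{-c\sqrt r}$, which even the best approximation cannot beat in general. For analytic data, the scheme~\eqref{eq:scheme} with arbitrary local minimizers stays within $Ch^{-3/2}e^{-c\sqrt r}$ of the unconstrained backward Euler method. This answers the above question on $r\to\infty$ for the scheme. For the time-continuous evolution, the same hypotheses do not suffice. Finally, we obtain corresponding bounds for generalized Sylvester equations, which cover all tensor product Galerkin discretizations of~\eqref{eq:elliptic} with constant $\alpha$, and show that ALS generically attains them.

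The proofs combine two observations. First, at a local minimizer the residual is controlled by the smallest singular value of the minimizer itself, provided that singular values are taken in the space of functions with a mixed derivative. Second, a critical point solves a \emph{linear} Galerkin problem that is not discretized in $x$. It therefore inherits the regularity of the equation in $x$, uniformly in its unknown factors in $y$, and this forces its smallest singular value to be small. No comparison with a global minimizer is needed.

The global results for rank-constrained quadratic problems that we are aware of mostly depend on a (restricted) condition number $\kappa$. They require either that $\kappa$ be close to one~\cite{UV}, or that $r$ exceed a target rank by a factor of order $\kappa^2$~\cite{HLB,Zhang}. For an elliptic operator discretized with $n$ points per direction one has $\kappa\sim n^2$, and these conditions are void. In the Euclidean norm, the first observation above is known from~\cite{HLB}. Second-order conditions were also used for greedy rank-one updates in~\cite{LLM,CEL}. A special case with a finer theory is the symmetric Lyapunov equation with right-hand side of rank one, which is related to rational approximation of Markov functions~\cite{BB,BSW}. For ALS, local convergence is studied in~\cite{ORU}, and the avoidance of saddle points under a nondegeneracy hypothesis in~\cite{LZT}. Robust error bounds for fixed-rank integrators, from~\cite{KLW} to~\cite{ZH}, assume that the normal component of the vector field is small. Methods with guaranteed accuracy, such as~\cite{BDS}, adapt the rank. We do neither.

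Section~\ref{sec:abstract} contains the abstract residual estimate. The results in function space are stated and proved in section~\ref{sec:convergence}, and section~\ref{sec:numerical} treats matrix equations and numerical methods. The examples in section~\ref{sec:sharp} show that the rates and the main hypotheses cannot be improved. Section~\ref{sec:outlook} lists what remains open.

\section{Abstract formulation}\label{sec:abstract}

\subsection{Second-order points}

Let $V$ be a real Hilbert space with inner product $a$ and norm $\norm\cdot_a$. For $f\in V^*$ define $E$ as in~\eqref{eq:energy}, and let $u^*$ be its minimizer. Let $V_1,V_2$ be Hilbert spaces, and denote the norm of their Hilbert tensor product by $\norm\cdot_\mix$. We assume the following.

\begin{itemize}[leftmargin=2.5em]
\item[\textbf{A1}] (Mixed norm) The space $V_1\otimes V_2$ is densely embedded in $V$, and $\norm v_a^2\le\Lambda\norm v_\mix^2$.
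\end{itemize}

We write $s_1(v)\ge s_2(v)\ge\dots$ for the singular values of $v$ \emph{in $V_1\otimes V_2$}, and $\norm v_*=\sum_ks_k(v)$. Let $\Mle$ be the set of all $u=\sum_{k=1}^rp_k\otimes q_k$ with $p_k\in V_1$ and $q_k\in V_2$, and $\Mr$ the subset of elements of rank $r$. The residual of $u$ is the functional
\[
 \langle R,v\rangle=\langle f,v\rangle-a(u,v)=a(u^*-u,v).
\]

We call $u\in\Mle$ a \emph{second-order point} if it has a representation at which $E$, as a function of the factors, has zero gradient and positive semidefinite Hessian. Explicitly, for all $\varphi_k\in V_1$ and $\psi_k\in V_2$, and with $w=\sum_{k=1}^r(\varphi_k\otimes q_k+p_k\otimes\psi_k)$,
\begin{align}
 \langle R,w\rangle&=0,\label{eq:first}\\
 a(w,w)&\ge2\sum_{k=1}^r\langle R,\varphi_k\otimes\psi_k\rangle.\label{eq:second}
\end{align}
Every local minimizer of $E$ on $\Mle$ is a second-order point. If only~\eqref{eq:first} holds, we speak of a \emph{critical point}. The critical points in $\Mr$ are the equilibria of the dynamical low-rank approximation, and~\eqref{eq:second} says that the linearization has no unstable direction.

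\begin{lemma}\label{lem:residual}
Let $u\in\Mle$ be a second-order point.
\begin{itemize}[leftmargin=2.5em]
\item[\upshape(a)] If $\rank u<r$, then $u=u^*$.
\item[\upshape(b)] Let $u=\sum_{k=1}^rp_k\otimes q_k$ have rank $r$. For a unit vector $\xi\in\R^r$ set $p=\sum_k\xi_kp_k$ and $q=\sum_k\xi_kq_k$. Then
\begin{equation}\label{eq:exchange}
 \abs{\langle R,\varphi\otimes\psi\rangle}\le2\norm{\varphi\otimes q}_a\norm{p\otimes\psi}_a\quad\text{for all }\varphi\in V_1,\ \psi\in V_2.
\end{equation}
\item[\upshape(c)] We have $\abs{\langle R,v\rangle}\le2\Lambda s_r(u)\norm v_*$ for all $v\in V_1\otimes V_2$. If $u^*\in V_1\otimes V_2$, then
\begin{equation}\label{eq:aposteriori}
 \norm{u-u^*}_a^2\le2\Lambda\,s_r(u)\,\norm{u^*}_*.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Take a representation satisfying~\eqref{eq:second}, and insert $\varphi_k=\pm t\xi_k\varphi$ and $\psi_k=t^{-1}\xi_k\psi$. This gives
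\[
 2\abs{\langle R,\varphi\otimes\psi\rangle}\le\bigl(t\norm{\varphi\otimes q}_a+t^{-1}\norm{p\otimes\psi}_a\bigr)^2,
\]
and the infimum over $t>0$ is~\eqref{eq:exchange}. If $\rank u<r$, one of the two families of factors is linearly dependent. Then $p=0$ or $q=0$ for some $\xi$, so that $R=0$ by \textbf{A1}. If $\rank u=r$, any two representations differ by an invertible linear change of variables, which preserves~\eqref{eq:first} and~\eqref{eq:second}. This proves (a) and (b).

For (c), use the singular value decomposition, scaled so that $\norm{p_k}_{V_1}^2=\norm{q_k}_{V_2}^2=s_k(u)$. With $p=p_r$ and $q=q_r$, the right side of~\eqref{eq:exchange} is at most $2\Lambda s_r(u)\norm\varphi_{V_1}\norm\psi_{V_2}$. Summing over the singular value decomposition of $v$ gives the first claim. Since $\langle R,u\rangle=0$ by~\eqref{eq:first}, we have $\norm{u-u^*}_a^2=\langle R,u^*\rangle$, and~\eqref{eq:aposteriori} follows.
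\end{proof}

\subsection{The model problem}

For~\eqref{eq:elliptic} we take $V=H^1_0(\Omega)$, and $V_1=V_2=H^1_0(0,1)$ with norm $\norm{p'}$. Here and in section~\ref{sec:convergence}, $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L_2$. Thus $\norm v_\mix=\norm{v_{xy}}$, and the $s_k(v)$ are the usual singular values of the function $v_{xy}\in L_2(\Omega)$. The set $\Mle$ consists of all functions in $H^1_0(\Omega)$ of rank at most $r$; see~\cite[Sec.~2.1]{BEKU}. We use two assumptions on the coefficient.

\begin{itemize}[leftmargin=2.5em,itemsep=.4em]
\item[\textbf{A2}] (Ellipticity) The matrix $\alpha$ is symmetric with eigenvalues in $[\mu,\beta]$, where $\mu>0$, and its entries are Lipschitz continuous on $\Omega$ with constant $L$.
\item[\textbf{A3}] (Analyticity in $x$) For every $y$, the entries of $\alpha(\cdot,y)$ extend holomorphically to a fixed complex neighborhood $D$ of $[0,1]$, where they are bounded by $L$.
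\end{itemize}

By the Poincar\'e inequality, \textbf{A2} implies \textbf{A1}. If $x\mapsto g(x,\cdot)\in L_2(0,1)$ extends holomorphically to $D$, we set $\norm g_D=\sup_{\zeta\in D}\norm{g(\zeta,\cdot)}$, and otherwise $\norm g_D=\infty$. No compatibility of the data with the boundary conditions is required.

\section{Convergence in the rank}\label{sec:convergence}

In this section, $C$ and $c$ are positive constants that depend only on $\mu,\beta,L$ and $D$.

\begin{theorem}\label{thm:elliptic}
Let $u^*$ solve~\eqref{eq:elliptic}, let $r\ge1$, and let $u$ be any second-order point of $E$ on $\Mle$.
\begin{itemize}[leftmargin=2.5em]
\item[\upshape(a)] Under {\upshape\textbf{A2}}, we have $\norm{\nabla(u-u^*)}\le Cr^{-1/2}\norm f$.
\item[\upshape(b)] Under {\upshape\textbf{A2}} and {\upshape\textbf{A3}}, we have $\norm{\nabla(u-u^*)}\le Ce^{-c\sqrt r}\norm f_D$.
\end{itemize}
\end{theorem}

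For the parabolic problem let $0<h\le1$ and $t_n=nh$ for $n=1,\dots,N$. Given $u_0$ and $f_1,\dots,f_N$, we set
\[
 M=\norm{u_0}_D+\Bigl(h\sum_{n=1}^N\norm{f_n}_D^2\Bigr)^{1/2},
\]
and denote by $\bar u_n$ the unconstrained backward Euler iterates with $\bar u_0=u_0$.

\begin{theorem}\label{thm:parabolic}
Let the coefficients at all times $t_n$ satisfy {\upshape\textbf{A2}} and {\upshape\textbf{A3}}, and let $M<\infty$. For $n=1,\dots,N$, let $u_n$ be any second-order point of the functional~\eqref{eq:scheme} on $\Mle$. Then
\[
 \max_n\norm{u_n-\bar u_n}+\Bigl(h\sum_{n=1}^N\norm{\nabla(u_n-\bar u_n)}^2\Bigr)^{1/2}\le Ch^{-3/2}e^{-c\sqrt r}M.
\]
\end{theorem}

Thus a rank of order $\log^2h$ makes the effect of the constraint $O(h)$. The initial value may have any rank, and truncating its $L_2$ singular value decomposition does not increase $M$. The constants do not depend on $N$. If $\alpha$ and $f$ are constant in time, then $\bar u_n$ tends to $u^*$ exponentially in $t_n$, whereas $M$ grows like $\sqrt{t_N}$. Hence for fixed $h$, the scheme at time $t_N\approx\sqrt r$ approximates $u^*$ in $L_2$ with an error that is exponentially small in $\sqrt r$.

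\subsection{Regularity estimates}

Let $\omega(x)=x(1-x)$. The first lemma is a weighted form of the classical $H^2$ estimate on convex domains~\cite[Ch.~3]{Grisvard}. The point is that its proof only needs test functions with the same factors in $y$ as the solution.

\begin{lemma}\label{lem:weighted}
Under {\upshape\textbf{A2}} there is $\varepsilon_0\in(0,\frac12]$, depending only on $\mu$ and $\beta$, with the following property. Let $Y\subset H^1_0(0,1)$ be finite-dimensional, and let $u\in V_1\otimes Y$ satisfy $a(u,w)=(F,w)$ for all $w\in V_1\otimes Y$. Then
\[
 \norm{\omega^{-\varepsilon/2}\nabla u_x}\le C\norm{\omega^{-\varepsilon/2}F},\qquad0\le\varepsilon\le\varepsilon_0.
\]
\end{lemma}

\begin{proof}
Put $\varrho=\omega^{-\varepsilon}\ge1$ and assume $\int\varrho F^2<\infty$. In a basis of $Y$, the equation is a system of ordinary differential equations in $x$ with Lipschitz coefficients and a positive definite leading matrix. Hence $u\in C^1([0,1];Y)$ and $\int\varrho u_{xx}^2<\infty$. For almost every $x$ and all $w\in Y$,
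\[
 \int_0^1\bigl[-\partial_x(\alpha_{11}u_x+\alpha_{12}u_y)\,w+(\alpha_{12}u_x+\alpha_{22}u_y)\,w_y\bigr]\,dy=\int_0^1Fw\,dy.
\]
Choose $w=-\varrho u_{xx}(x,\cdot)$ and integrate over $x$. We integrate the term $-\varrho\alpha_{12}u_xu_{xxy}$ by parts in $y$, and the term $-\varrho\alpha_{22}u_yu_{xxy}$ by parts in $x$. There are no boundary terms, since $u_{xx}(x,\cdot)\in H^1_0(0,1)$ and $\norm{u_y(x,\cdot)}=O(\omega(x))$. We obtain
\[
 \int_\Omega\varrho\,\alpha\nabla u_x\cdot\nabla u_x\le\int_\Omega\varrho\abs{Fu_{xx}}+C\int_\Omega\varrho\abs{\nabla u}\abs{\nabla u_x}+\beta\int_\Omega\abs{\varrho'u_yu_{xy}}.
\]
We have $\abs{\varrho'}\le\varepsilon\varrho/\omega$, and Hardy's inequality gives $\int\varrho\omega^{-2}u_y^2\le C_0\int\varrho u_{xy}^2$ with an absolute constant $C_0$. The last term is therefore absorbed for small $\varepsilon$, which leaves
\[
 \int_\Omega\varrho\abs{\nabla u_x}^2\le C\int_\Omega\varrho F^2+C\int_\Omega\varrho\abs{\nabla u}^2.
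\]
Since $\varrho$ is integrable, the last integral is bounded by
\[
 C\sup_x\norm{\nabla u(x,\cdot)}^2\le C\norm{\nabla u}^2+C\norm{\nabla u}\norm{\nabla u_x}.
\]
Young's inequality and $\norm{\nabla u}\le C\norm F$ complete the proof.
\end{proof}

The next proof obtains analyticity from a one-parameter group of changes of variables, as in~\cite{Angenent}, and then uses the geometric meshes of $hp$ approximation~\cite{Schwab}.

\begin{lemma}\label{lem:decay}
Assume {\upshape\textbf{A2}} and {\upshape\textbf{A3}}. Let $Y,Y_1,\dots,Y_N\subset H^1_0(0,1)$ be finite-dimensional.
\begin{itemize}[leftmargin=2.5em]
\item[\upshape(a)] If $u\in V_1\otimes Y$ satisfies $a(u,w)=(f,w)$ for all $w\in V_1\otimes Y$, then $s_k(u)\le Ce^{-c\sqrt k}\norm f_D$ for all $k$.
\item[\upshape(b)] If $u_n\in V_1\otimes Y_n$ satisfy
\begin{equation}\label{eq:semigalerkin}
 h^{-1}(u_n-u_{n-1},w)+a(u_n,w;t_n)=(f_n,w)\quad\text{for all }w\in V_1\otimes Y_n,
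\end{equation}
then $\bigl(h\sum_ns_k(u_n)^2\bigr)^{1/2}\le Ch^{-1}e^{-c\sqrt k}M$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (b). The proof of (a) is the same with the difference quotient omitted. For sequences we write $\norm v_h^2=h\sum_{n=1}^N\norm{v_n}^2$.

\emph{Near the boundary.} Testing~\eqref{eq:semigalerkin} with $u_n$ and summing gives $\norm{\nabla u}_h\le CM$. We apply Lemma~\ref{lem:weighted} with $F=f_n-(u_n-u_{n-1})/h$. The weighted norm of a function $g$ is bounded by $C\sup_x\norm{g(x,\cdot)}$, and hence both by $C\norm g_D$ and, for $g\in V$, by $C\norm{\nabla g}$. Therefore
\begin{equation}\label{eq:boundary}
 \norm{\omega^{-\varepsilon_0/2}u_{xy}}_h\le Ch^{-1}M.
\end{equation}

\emph{Analyticity.} For real $\sigma$ define
\[
 \Phi_\sigma(x)=\frac{e^\sigma x}{1-x+e^\sigma x},\qquad(U_\sigma v)(x,y)=\Phi_\sigma'(x)^{1/2}\,v(\Phi_\sigma(x),y).
\]
The operators $U_\sigma$ are unitary on $L_2(\Omega)$ and preserve each space $V_1\otimes Y_n$. They commute with $\partial_y$, and $U_\sigma\partial_xU_\sigma^{-1}=\chi_\sigma\partial_x\chi_\sigma$ with $\chi_\sigma(x)=e^{-\sigma/2}(1-x+e^\sigma x)$. Thus the functions $U_\sigma u_n$ solve~\eqref{eq:semigalerkin} with data $U_\sigma u_0$ and $U_\sigma f_n$, and with the forms
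\[
 a_\sigma(v,w;t_n)=\int_\Omega\alpha(\Phi_\sigma(x),y,t_n)\nabla_\sigma v\cdot\nabla_\sigma w,\qquad\nabla_\sigma=(\chi_\sigma\partial_x\chi_\sigma,\ \partial_y).
\]
The data and the forms extend holomorphically to small complex $\sigma$, and $a_\sigma-a_0=O(\abs\sigma)$ in the norm of bounded forms on $V$. Hence there is $\sigma_0=c$ such that for $\abs\sigma\le\sigma_0$ the complexified forms are uniformly coercive. The transformed system then has a unique solution, which is holomorphic in $\sigma$ and satisfies the same energy estimate.

Now pass to the variable $z=\log(x/(1-x))\in\R$, for which $dx=\omega\,dz$. Multiplication by $\omega^{1/2}$ is unitary from $L_2(dx)$ to $L_2(dz)$ and turns $U_\sigma$ into translation by $\sigma$. For $W_n=\omega^{1/2}\partial_yu_n$, regarded as a function of $(z,y)$, Cauchy's estimates give
\begin{equation}\label{eq:analytic}
 \norm{\partial_z^jW}_h\le CM\,j!\,\sigma_0^{-j},\qquad j\ge0.
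\end{equation}

\emph{Approximation.} Let $m\ge1$, and divide $[-m,m]$ into at most $Cm$ intervals of length at most $\sigma_0/2$. On an interval of length $\ell$, the $L_2$ norm of the Taylor remainder of order $j$ is at most $\ell^j/j!$ times that of the $j$th derivative. By~\eqref{eq:analytic}, both $W$ and $\partial_zW$ are approximated on $[-m,m]$ by piecewise polynomials in $z$ of degree less than $4m$, with error at most $CMm2^{-4m}$. These approximations have rank at most $Cm^2$ for each $n$. With $\omega'=1-2x$ we have
\[
 \omega^{1/2}u_{xy}=\omega^{-1}\bigl(\partial_zW-\tfrac12\omega'W\bigr),\qquad\tfrac14e^{-\abs z}\le\omega\le e^{-\abs z}.
\]
Multiplication by functions of $z$ does not increase the rank. So on $\abs z\le m$ we can approximate $u_{xy}$ with rank $Cm^2$ and error $CMm\,e^m2^{-4m}\le CMe^{-m}$. On $\abs z>m$ we approximate by zero, with error $Ch^{-1}Me^{-\varepsilon_0m/2}$ by~\eqref{eq:boundary}. Choosing the largest $m$ with $Cm^2<k$ proves the claim. If there is no such $m$, it follows directly from~\eqref{eq:boundary}.
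\end{proof}

Let $e_k(x)=\sqrt2\sin(k\pi x)$. Taking $Y=Y_n=\spn\{e_1,\dots,e_m\}$ and letting $m\to\infty$, the Galerkin solutions converge in $V$ to the unconstrained ones. By weak lower semicontinuity, Lemma~\ref{lem:weighted} therefore also applies to $u^*$. In the same way, summing the bounds of Lemma~\ref{lem:decay} over $k$ yields
\begin{equation}\label{eq:nuclear}
 \norm{u^*}_*\le C\norm f_D,\qquad\Bigl(h\sum_n\norm{\bar u_n}_*^2\Bigr)^{1/2}\le Ch^{-1}M.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:elliptic}(a)}

By Lemma~\ref{lem:residual}(a) we may assume $\rank u=r$. Since $\norm{u-u^*}_a\le\norm{u^*}_a$ by~\eqref{eq:first}, we may also assume $r\ge5$. Condition~\eqref{eq:first} says that $u$ is the Galerkin solution on $V_1\otimes\spn\{q_k\}$ and on $\spn\{p_k\}\otimes V_2$. We apply Lemma~\ref{lem:weighted} with $\varepsilon=0$ in each of the two variables. This shows that $u$ and $u^*$ are bounded in $H^2(\Omega)$ by $C\norm f$. In particular,
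\[
 s_k(u)\le\delta\coloneqq Cr^{-1/2}\norm f\qquad\text{for }k>r/2.
\]

Let $K=\lfloor r/5\rfloor$ and $X_K=\spn\{e_1,\dots,e_K\}$. Scale the singular value decomposition of $u$ as in the proof of Lemma~\ref{lem:residual}(c). Since $2K<r/2$, there is a unit vector $\xi$, supported on the indices $k>r/2$, for which both $p$ and $q$ are $L_2$-orthogonal to $X_K$. Then $\norm{q'}^2\le\delta$ and $\norm q\le\norm{q'}/(\pi K)$. For $\varphi\in X_K$ we have $\norm{\varphi'}\le\pi K\norm\varphi$, and so
\[
 \norm{\nabla(\varphi\otimes q)}^2=\norm{\varphi'}^2\norm q^2+\norm\varphi^2\norm{q'}^2\le2\delta\norm\varphi^2.
\]
The same holds for $p\otimes\psi$. Hence~\eqref{eq:exchange} gives
\[
 \abs{\langle R,\varphi\otimes\psi\rangle}\le4\beta\delta\norm\varphi\norm\psi\qquad\text{for }\varphi,\psi\in X_K.
\]

Let $d=u^*-u$, and write its $L_2$ projection onto $X_K\otimes X_K$ as $d_K=\sum_{k\le K}e_k\otimes g_k$. By the Cauchy--Schwarz inequality, $\sum_k\norm{g_k}\le C(\sum_kk^2\norm{g_k}^2)^{1/2}\le C\norm{\nabla d}$. The $H^2$ bound gives $\norm{\nabla(d-d_K)}\le C\norm f/K$. Altogether,
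\[
 \mu\norm{\nabla d}^2\le\langle R,d_K\rangle+a(d,d-d_K)\le C\bigl(\delta+\norm f/K\bigr)\norm{\nabla d},
\]
which is the assertion.\qed

\subsection{Proof of Theorems~\ref{thm:elliptic}(b) and~\ref{thm:parabolic}}

By~\eqref{eq:first}, Lemma~\ref{lem:decay}(a) applies to $u$ with $Y=\spn\{q_k\}$. Inserting the resulting bound for $s_r(u)$ and~\eqref{eq:nuclear} into~\eqref{eq:aposteriori} proves Theorem~\ref{thm:elliptic}(b).

The functional $E_n$ belongs to the form $a(\cdot,\cdot;t_n)+h^{-1}(\cdot,\cdot)$, which satisfies \textbf{A1} with $\Lambda=C/h$. Let $R_n$ be the residual of $u_n$, and set $d_n=\bar u_n-u_n$. Then $d_0=0$ and
\[
 h^{-1}(d_n-d_{n-1},w)+a(d_n,w;t_n)=\langle R_n,w\rangle\quad\text{for all }w\in V.
\]
We test with $d_n$ and sum over $n$. Since $\langle R_n,u_n\rangle=0$, Lemma~\ref{lem:residual}(c) gives
\[
 \max_n\norm{d_n}^2+\norm{\nabla d}_h^2\le Ch\sum_n\abs{\langle R_n,\bar u_n\rangle}\le C\sum_ns_r(u_n)\norm{\bar u_n}_*.
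\]
By~\eqref{eq:first}, the $u_n$ satisfy~\eqref{eq:semigalerkin}, where $Y_n$ is spanned by their own factors in $y$. Lemma~\ref{lem:decay}(b) and~\eqref{eq:nuclear} thus bound the right side by $Ch^{-3}e^{-c\sqrt r}M^2$.\qed

\section{Numerical methods for low-rank matrix equations}\label{sec:numerical}

We now consider the equation $\Ac u^*=f$ in $\R^{n\times n}$, with a self-adjoint operator of the form
\begin{equation}\label{eq:sylvester}
 \Ac u=A_1u+uA_2+\sum_{j=1}^\ell B_juC_j^T.
\end{equation}
We assume that $A_1,A_2\ge\lambda I$ are symmetric with $\lambda>0$, and that for some $\theta<1$,
\begin{equation}\label{eq:relative}
 \sum_jB_j^TB_j,\ \sum_jB_jB_j^T\le2\theta A_1,\qquad\sum_jC_j^TC_j,\ \sum_jC_jC_j^T\le2\theta A_2.
\end{equation}
Let $a(u,v)=\langle\Ac u,v\rangle$ with the Frobenius inner product, and let $V_i$ be $\R^n$ with norm $\abs{A_i^{1/2}\,\cdot\,}$. By the Cauchy--Schwarz inequality, $a$ is positive definite and \textbf{A1} holds with $\Lambda=4/\lambda$. We write $\norm f_\nuc$ for the sum of the ordinary singular values of $f$, and $f_s$ for a best approximation of rank $s\ge1$.

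For constant $\alpha$, every Galerkin discretization of~\eqref{eq:elliptic} on a tensor product of two $n$-dimensional spaces has this form in $L_2$-orthonormal bases. Here $\ell=1$, the matrices $B_1,C_1$ are multiples of the discrete first derivative, $\theta=\abs{\alpha_{12}}/\sqrt{\alpha_{11}\alpha_{22}}$, and $\lambda=\mu\pi^2$.

\begin{theorem}\label{thm:matrix}
Let $u$ be any second-order point on $\Mle$ for the operator~\eqref{eq:sylvester}.
\begin{itemize}[leftmargin=2.5em]
\item[\upshape(a)] We have
\[
 \norm{u-u^*}_a\le\frac{\sqrt2}{(1-\theta)\sqrt{\lambda r}}\,\norm f_\nuc.
\]
\item[\upshape(b)] Suppose that $\ell=1$, $A_1\le\kappa\lambda I$ and $\rank(A_1B_1-B_1A_1)\le\rho$. Then for all $s\ge1$, with $C,c>0$ depending only on $\theta$,
\[
 \norm{u-u^*}_a^2\le\frac C\lambda\norm f_\nuc\Bigl(\norm f_\nuc\exp\Bigl[-c\Bigl(\frac r{(s+\rho)\log2\kappa}\Bigr)^{1/3}\Bigr]+\norm{f-f_s}_\nuc\Bigr).
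\]
\end{itemize}
\end{theorem}

For linear finite elements on a uniform mesh, $\kappa=O(n^2)$ and $\rho=2$. Indeed, the stiffness matrix is an affine function of the mass matrix, and the latter commutes with the matrix of the first derivative except in two diagonal entries. If $f$ has rank $s$, all local minimizers therefore have error at most $\epsilon\lambda^{-1/2}\norm f_\nuc$ as soon as $r\ge Cs\log^3(2/\epsilon)\log(2n)$. No smoothness of $f$ is needed.

It remains to see that practical methods find such points. Let $\Gr$ be the Grassmannian of $r$-dimensional subspaces of $\R^n$, where $r<n$. Starting from $Y_0\in\Gr$, the ALS method repeats the following two steps.
\begin{itemize}[leftmargin=1.5em]
\item[--] Let $u_k$ minimize $E$ on $\R^n\otimes Y_k$, and let $X_k$ be its column space.
\item[--] Let $v_k$ minimize $E$ on $X_k\otimes\R^n$, and let $Y_{k+1}$ be its row space.
\end{itemize}
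The dynamical low-rank approximation is the gradient flow $u'=P_u(f-\Ac u)$, where $P_u$ is the orthogonal projection onto the tangent space of $\Mr$ at $u$.

\begin{theorem}\label{thm:als}
Let $\Ac$ be self-adjoint and positive definite. For almost every $f\in\R^{n\times n}$ the following holds.
\begin{itemize}[leftmargin=2.5em]
\item[\upshape(a)] For almost every $Y_0$, all ALS iterates have rank $r$ and converge to a strict local minimizer of $E$ on $\Mle$.
\item[\upshape(b)] Outside a null set of initial values in $\Mr$, every trajectory of the dynamical low-rank approximation that exists for all $t\ge0$ converges to a strict local minimizer.
\end{itemize}
For the operators~\eqref{eq:sylvester}, these limits satisfy the bounds of Theorem~\ref{thm:matrix}.
\end{theorem}

For a prescribed $f$, the exceptional set is avoided almost surely by adding arbitrarily small Gaussian noise.

\subsection{Proof of Theorem~\ref{thm:matrix}}

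By~\eqref{eq:first}, $u$ solves the equation obtained by compressing $A_2$, $C_j$ and $f$ to its row space. Compression preserves~\eqref{eq:relative} and the numbers $s_k(u)$, and it does not increase $\norm f_\nuc$, $\rank f_s$ or $\norm{f-f_s}_\nuc$. We keep the notation for the compressed objects.

Let $\Gc$ be the inverse of $v\mapsto A_1v+vA_2$, and let $\Kc v=\sum_jB_jvC_j^T$. Then
\begin{equation}\label{eq:GK}
 \norm{\Gc g}_*\le\tfrac12\norm g_\nuc,\qquad\norm{\Kc v}_\nuc\le2\theta\norm v_*.
\end{equation}
It suffices to check this for matrices of rank one. The first bound follows by the Cauchy--Schwarz inequality from
\[
 \Gc(p\otimes q)=\int_0^\infty e^{-tA_1}p\otimes e^{-tA_2}q\,dt,\qquad\int_0^\infty\norm{e^{-tA_i}p}_{V_i}^2\,dt=\tfrac12\abs p^2,
\]
and the second from~\eqref{eq:relative}. Hence $u=\sum_{k\ge0}(-\Gc\Kc)^k\Gc f$ and $\norm u_*\le\norm f_\nuc/(2-2\theta)$. The same bound holds for $u^*$. Since $s_r(u)\le\norm u_*/r$, part (a) follows from~\eqref{eq:aposteriori}.

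For (b) we use the rational functions of the ADI method~\cite{Penzl}, together with the idea of exploiting low-rank commutators from~\cite{JMPR}. Let $m\ge1$, $\nu=\lceil\log_22\kappa\rceil$, and
\[
 b(z)=\prod_{j=0}^{\nu-1}\Bigl(\frac{z-2^j\lambda}{z+2^j\lambda}\Bigr)^m,\qquad\Gc_mg=\Gc\bigl(g-b(A_1)\,g\,b(A_2)\bigr).
\]
We have $\abs b\le1$ on $(0,\infty)$ and $\abs b\le3^{-m}$ on the spectrum of $A_1$. So $\norm{(\Gc-\Gc_m)g}_*\le\frac123^{-m}\norm g_\nuc$. For $m\ge m_0(\theta)$ this gives $\norm{\Gc_m\Kc}\le(1+\theta)/2$ with respect to $\norm\cdot_*$. Comparing the two geometric series, we find
\begin{equation}\label{eq:neumann}
 \norm{u-v}_*\le Ce^{-cm}\norm f_\nuc+C\norm{f-f_s}_\nuc,\qquad v=\sum_{k=0}^{m-1}(-\Gc_m\Kc)^k\Gc_mf_s.
\end{equation}

To bound the rank of $v$, let $\Rc_k$ be the space of rational functions that vanish at infinity and whose denominator divides the $k$th power of the denominator of $b$. Its dimension is $km\nu$. Let $W$ be the sum of the column spaces of $f_s$ and of $[A_1,B_1]$, and set
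\[
 W_k=\spn\{B_1^i\phi(A_1)w:\ 0\le i<k,\ \phi\in\Rc_k,\ w\in W\}.
\]
For fixed $z'>0$, the function $z\mapsto(1-b(z)b(z'))/(z+z')$ belongs to $\Rc_1$. Thus the columns of $\Gc_mg$ lie in the span of the vectors $\phi(A_1)w$, where $\phi\in\Rc_1$ and $w$ is a column of $g$. In particular, those of $\Gc_mf_s$ lie in $W_1$.

For $\phi\in\Rc_1$, the divided difference $(\phi(z)-\phi(z'))/(z-z')$ again belongs to $\Rc_1$ as a function of $z$. Writing $[\phi(A_1),B_1]$ in an eigenbasis of $A_1$ shows that its range lies in $W_1$. The identity
\[
 \phi(A_1)B_1^{i+1}=B_1^{i+1}\phi(A_1)+\sum_{j=0}^iB_1^j\,[\phi(A_1),B_1]\,B_1^{i-j}
\]
then gives $\phi(A_1)B_1W_k\subset W_{k+1}$. Hence the columns of $v$ lie in $W_m$, and $\rank v\le m^3\nu(s+\rho)$.

Choose the largest $m$ for which this number is less than $r$. Then $s_r(u)\le\norm{u-v}_*$, and (b) follows from~\eqref{eq:neumann} and~\eqref{eq:aposteriori}. If no such $m\ge m_0$ exists, (b) follows from (a) by enlarging $C$.\qed

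\subsection{Proof of Theorem~\ref{thm:als}}

Consider the analytic vector bundle
\[
 \Nc=\{(X,Y,u,R):\ X,Y\in\Gr,\ u\in X\otimes Y,\ R\in X^\perp\otimes Y^\perp\}.
\]
It is connected and has dimension $n^2$. Let $\pi(X,Y,u,R)=\Ac u+R$. The fiber $\pi^{-1}(f)$ is compact. It contains all critical points of rank $r$, and it is not empty, since a global minimizer on $\Mle$ gives a point in it.

At a point of $\pi^{-1}(f)$, the analytic function $\Gamma(X,Y)=\min_{X\otimes Y}E$ is stationary. We parametrize nearby subspaces as graphs of maps $S\colon X\to X^\perp$ and $T\colon Y\to Y^\perp$. The quadratic part of $\Gamma$ is then
\begin{equation}\label{eq:hessian}
 \min_{w\in X\otimes Y}\tfrac12\norm{w+Su+uT^T}_a^2-\langle R,SuT^T\rangle.
\end{equation}
Denote the blocks of this Hessian by $H_{11},H_{12},H_{22}$. If $\rank u=r$, the first term in~\eqref{eq:hessian} is positive definite, and hence so are $H_{11}$ and $H_{22}$. In this case the Hessian of $\Gamma$ is a Schur complement of the Hessian of $E$ on $\Mr$, and the two have the same index and nullity.

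Call a point of $\Nc$ \emph{regular} if $\rank u=r$ and both the Hessian and $H_{12}$ are invertible. Each of these conditions fails on the zero set of an analytic function, and none fails everywhere. Indeed, let $\rank u=r$. The Hessian is invertible for $R=0$. The block $H_{12}$ is invertible for large multiples of an $R$ of rank $n-r$, because then the bilinear form $\langle R,SuT^T\rangle$ is nondegenerate. The irregular points thus form a null set, and so does their image under $\pi$. We fix $f$ outside this image. All points of $\pi^{-1}(f)$ are then regular, hence isolated, and there are finitely many.

(a) The two half steps of ALS are rational maps on $\Gr$. They are defined near every point of the fiber, with derivatives $-H_{11}^{-1}H_{12}$ and $-H_{22}^{-1}H_{12}^T$ at that point. Their Jacobians therefore do not vanish identically. It follows that they are defined almost everywhere, and that preimages of null sets are null sets. In particular, the iteration is well defined for almost every $Y_0$.

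The two half steps decrease $E$ by $\frac12\norm{u_k-v_k}_a^2$ and $\frac12\norm{v_k-u_{k+1}}_a^2$, so these differences tend to zero. The residual of $u_k$ is orthogonal to $\R^n\otimes Y_k$, and that of $v_k$ to $X_k\otimes\R^n$. Hence all accumulation points of $(X_k,Y_k,u_k,f-\Ac u_k)$ lie in the finite set $\pi^{-1}(f)$. Since $u_{k+1}-u_k\to0$, the bounded sequence $(u_k)$ converges. Its limit has rank $r$, so $(Y_k)$ converges as well.

At the limit, the derivative of $Y_k\mapsto Y_{k+1}$ is $H_{22}^{-1}H_{12}^TH_{11}^{-1}H_{12}$. Its eigenvalues are positive and different from one, and one of them exceeds one unless the Hessian is positive definite. In that case, by the stable manifold theorem~\cite[Ch.~5]{Shub}, an orbit converging to this point eventually lies in a submanifold of positive codimension. The countably many preimages of these submanifolds form a null set.

(b) The set of all $(X,Y,u)$ with $u\in X\otimes Y$ and $E(u)\le E(u(0))$ is compact. On it, the projection of $f-\Ac u$ onto $X\otimes\R^n+\R^n\otimes Y$ is continuous and vanishes only at points of the fiber. So for every $\eta>0$, the speed $\abs{u'}$ is bounded below outside the $\eta$-neighborhoods of the finitely many critical points. Since $\frac d{dt}E(u)=-\abs{u'}^2$, the trajectory spends finite time and has finite length outside these neighborhoods. It therefore converges to a critical point. All critical points are hyperbolic, and the stable manifolds of the saddle points are null sets.\qed

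\section{Sharpness of the results}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $\alpha=I$. The following statements hold with constants independent of $r$.
\begin{itemize}[leftmargin=2.5em]
\item[\upshape(a)] For $f=1$, every function of rank at most $r$ has $L_2$ distance at least $e^{-C\sqrt r}$ from $u^*$.
\item[\upshape(b)] For every $r$ there are $f\in L_2(\Omega)\setminus\{0\}$ and a strict local minimizer on $\Mle$ with error at least $cr^{-1/2}\norm f_{L_2}$.
\item[\upshape(c)] There is an $f$ that belongs to $H^{-\epsilon}(\Omega)$ for all $\epsilon>0$, such that for every $r$ some strict local minimizer on $\Mle$ has error at least $c$.
\item[\upshape(d)] There is an entire function $f$ such that for every $r$ some critical point of rank $r$ has error at least $c$.
\item[\upshape(e)] On $(0,1)^3$ there is an entire function $f$ such that for every $r$ some strict local minimizer among the functions of tensor train rank at most $(r,r)$ has error at least $c$.
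\end{itemize}
\end{proposition}

\begin{proof}
(a) For odd $k,l$, the sine coefficients of $u^*$ are $8/(\pi^4kl(k^2+l^2))$. Let $k_0=1$, and let $k_{j+1}$ be the smallest odd integer not less than $e^{1/\sqrt r}k_j$. Then $k_r\le e^{C\sqrt r}$. With $z_j=k_j^2$, the inverse of the Cauchy matrix $(1/(z_i+z_j))_{i,j=0}^r$ has the entries $4z_iz_j\gamma_i\gamma_j/(z_i+z_j)$, where
\[
 \gamma_i=\prod_{l\ne i}\frac{z_i+z_l}{z_i-z_l},\qquad\abs{\gamma_i}\le\prod_{m\ge1}\coth^2(m/\sqrt r)\le e^{C\sqrt r}.
\]
The coefficient matrix of $u^*$ thus has a submatrix of order $r+1$ whose smallest singular value is at least $e^{-C\sqrt r}$.

(b)--(d) Let $\lambda_l=\pi^2l^2$ and $f=\sum_lf_l\,e_l\otimes e_l$ with bounded coefficients. For a set $J$ of $r$ indices on which $f_k>0$, the function
\[
 u_J=\sum_{k\in J}c_k\,e_k\otimes e_k,\qquad c_k=\frac{f_k}{2\lambda_k},
\]
is a critical point. If $1\notin J$, its error in the energy norm is at least $\abs{f_1}/\sqrt{2\lambda_1}$. Taking $f_l=e^{-l^2}$ proves (d).

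We claim that $u_J$ is a strict local minimizer if
\begin{equation}\label{eq:trap}
 \abs{f_l}\le\tfrac23(\lambda_k+\lambda_l)c_k\qquad\text{for all }k\in J,\ l\notin J.
\end{equation}
For $v\in\Mle$ near $u_J$, the coefficient matrix has the block form $\bigl(\begin{smallmatrix}Q&T^T\\S&SQ^{-1}T^T\end{smallmatrix}\bigr)$ with respect to $J$ and its complement. Therefore
\[
 E(v)-E(u_J)=\tfrac12\norm{v-u_J}_a^2-\sum_{l\notin J}f_l\,(SQ^{-1}T^T)_{ll}.
\]
Replacing $Q$ by $\operatorname{diag}(c_k)$ changes the sum by $O(\norm{v-u_J}_a^3)$. After this replacement, \eqref{eq:trap} bounds the sum by
\[
 \tfrac13\sum_{k\in J,\,l\notin J}(\lambda_k+\lambda_l)(S_{lk}^2+T_{lk}^2)\le\tfrac13\norm{v-u_J}_a^2,
\]
which proves the claim. For (b) take $J=\{2,\dots,r+1\}$, $f_1=1$ and $f_k=3$ on $J$. For (c) take $J=\{2,4,\dots,2^r\}$, $f_1=1$ and $f_{2^j}=3$ for all $j\ge1$. In both cases all other coefficients are zero, and~\eqref{eq:trap} holds.

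(e) Let $f=\sum_le^{-l^2}e_l\otimes e_l\otimes e_l$, and let $u_J$ consist of the terms of $u^*$ with $l\in J=\{2,\dots,r+1\}$. Let $P$ be the $L_2$ projection onto $\spn\{e_k:k\in J\}$, and write $P_i$ for its action on the $i$th variable. For $v$ near $u_J$ of tensor train rank at most $(r,r)$, and $i=1,3$, the $i$th unfoldings of $v$ and $P_iv$ have the same row space. Hence $(I-P_i)v=L_iP_iv$ with operators $L_i$ that act on the $i$th variable and have norm $O(\norm{v-u_J}_{L_2})$. It follows that
\[
 (I-P_1)(I-P_2)(I-P_3)v=L_1L_3P_1(I-P_2)P_3v=O(\norm{v-u_J}_{L_2}^3).
\]
The residual of $u_J$ lies in the range of $(I-P_1)(I-P_2)(I-P_3)$. Thus $E(v)-E(u_J)=\frac12\norm{v-u_J}_a^2+O(\norm{v-u_J}_a^3)$, so $u_J$ is a strict local minimizer. It misses the term with $l=1$.
\end{proof}

Finally, Theorem~\ref{thm:parabolic} has no counterpart for the time-continuous evolution. Let $\alpha_{11}=\alpha_{22}=1$, let $\alpha_{12}$ be a constant with $0<\abs{\alpha_{12}}<1$, and take $f=0$ and
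\[
 u_0=\sum_{k\ge1}e^{-k^2}e_{2k-1}\otimes e_{2k-1}.
\]
Let $u_0^r$ be the sum of the first $r$ terms. The function $v_r(t)=e^{t\Delta}u_0^r$ has rank $r$ for all $t$, and its factors are even about $1/2$. The factors of $\partial_x\partial_yv_r$ are odd, so this term is orthogonal to the tangent space at $v_r$. Hence $v_r$ is the dynamical low-rank approximation, which is unique by~\cite[Thm.~4.1]{BEKU}. As $r\to\infty$ it tends to $e^{t\Delta}u_0$, which does not solve the given equation. For the same initial values, Theorem~\ref{thm:parabolic} shows that the scheme~\eqref{eq:scheme} converges to the correct solution whenever $h\to0$ and $\log^2h=o(r)$.

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:als} describes the limit of ALS, but it gives no bound on the number of sweeps, and it excludes a null set of right-hand sides. Removing either restriction requires a quantitative understanding of how the iteration leaves saddle points. We also do not know whether the exponent $1/3$ in Theorem~\ref{thm:matrix}(b) is sharp. For tensors of order three, Proposition~\ref{prop:sharp}(e) rules out a direct extension: the missing term can be reached only by changing three factors at once, which second-order conditions do not detect. Guarantees for local methods in higher dimensions must therefore use more structure of the data, or enrich the factors with information from the residual.

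\end{document}
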